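\documentclass[12pt]{amsart}
\usepackage[margin=.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bemp}{\boldsymbol{\emptyset}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sle}{\widehat{\mathfrak{sl}_e}}
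\newcommand{\sll}{\widehat{\mathfrak{sl}_\ell}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\len}{\operatorname{len}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\title{The generalized Mullineux involution as spectral monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the generalized Mullineux involution of Gerber, Jacon and Norton is the monodromy of the eigenspaces of an explicit pencil of symmetric matrices, in every level. We deduce that the Mullineux wall-crossings determine the poles and the monodromy, along the unit circle, of the spectrum of quantum multiplication on the Hilbert scheme of points in the plane.
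\end{abstract}

\maketitle

\section*{Introduction}

In characteristic $p$, tensoring with the sign character permutes the simple modules of the symmetric group. Mullineux proposed a rule for this permutation \cite{Mu}, which was confirmed through the work of Kleshchev and Ford--Kleshchev \cite{Kl,FK}. Kleshchev's description makes sense for every integer $e\geq2$: the Mullineux involution $m_e$ changes the signs of the labels in a crystal graph. Losev found an extension of $m_e$ to all partitions in the wall-crossing functors of rational Cherednik algebras \cite{Lo1}. Gerber, Jacon and Norton then defined an involution $\Phi$ on all charged multipartitions, using three commuting crystals. They identified it with the bijection induced by Ringel duality on cyclotomic category $\cO$ \cite{GJN}.

These bijections are expected to have a second origin. In the program of Bezrukavnikov and Okounkov, wall-crossing functors categorify the monodromy of a quantum connection, and computing the wall-crossing bijections is a part of that program, see \cite{Lo2}. One therefore expects to see the bijections in the spectrum of quantum multiplication. For finite-dimensional semisimple Lie algebras, the statement of this kind is Etingof's conjecture on Bethe vectors, proved by Halacheva, Kamnitzer, Rybnikov and Weekes \cite{HKRW}. Their proof rests on the simplicity of the spectrum of Gaudin algebras. The Mullineux involution is attached to an affine Lie algebra, and involves imaginary roots and a Heisenberg crystal, so it lies outside that theory.

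This paper has two main results. Theorem \ref{main} concerns a Fock space of arbitrary level. Let $F$ be the diagonal operator given by the $c$-function of category $\cO$, and let $\Om$ be the Casimir operator of affine $\mathfrak{gl}_e$. We follow the eigenspaces of
$$tF+\Om$$
from $t=+\infty$ to $t=-\infty$. The resulting orthogonal transformation is a signed permutation of the standard basis, and the permutation is $\Phi$ followed by transposition. Theorem \ref{hilb} concerns $\Hilb^n(\C^2)$, with equivariant parameters $t_2=-\overline{t_1}$. We follow the eigenspaces of quantum multiplication by the divisor once around the unit circle. The poles met at the roots of unity, and the permutation obtained at the end, are given by applying Losev's wall-crossings along the Farey sequence. This iteration is the one studied by Dimakis--Yue and Dobrovolska \cite{DY,Do}.

The closest earlier work concerns monodromy operators. Those of the quantum connection have been expressed through wall operators \cite{Sm,Zh}, which for the Hilbert scheme are related to the Leclerc--Thibon involution \cite{GN,KS}. In level one, the recent preprint \cite{qM} obtains a $q$-weighted lift of the extended Mullineux involution from quantum monodromy. Our proofs do not use these results.

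We replace the eigenvalue problem by a differential equation with a large parameter, and deform that equation inside a flat family. No simplicity of the spectrum is needed. The use of flatness to compute transition probabilities comes from the theory of integrable Landau--Zener models \cite{SY}. The appearance of crystals in such limits goes back to Varchenko \cite{Va}, see also \cite{Xu}. Section \ref{sec:fock} sets up the Fock space, and Section \ref{sec:transport} contains the analysis. In Section \ref{sec:crystals} we recover the three crystals and prove Theorem \ref{main}. Section \ref{sec:hilb} treats the Hilbert scheme, and Section \ref{sec:further} lists what remains open. Throughout, $\ii=\sqrt{-1}$.

\section{The Fock space and the generalized Mullineux involution}\label{sec:fock}

\subsection{Beads on a cylinder}

Fix $e\geq2$ and $\ell\geq1$, and put $X=\Z^2/\Z(e,-\ell)$. We identify a charged $\ell$-partition $|\bla,\bs\rangle$ with its set of \emph{beads}
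$$\{(\la^c_k-k+1+s_c,\,-c)\mid k\geq1,\ 1\leq c\leq\ell\}\subset X,$$
and call this set a \emph{configuration}. The Fock space $\cF$ is the semi-infinite wedge space which has the configurations as an orthonormal basis. The word \emph{diagonal} refers to this basis.

Every configuration $u$ differs from $u_0=|\bemp,\mathbf 0\rangle$ in finitely many points. For a function $\varphi$ on $X$, set
$$\Sigma_u\varphi=\sum_{z\in u\setminus u_0}\varphi(z)-\sum_{z\in u_0\setminus u}\varphi(z).$$
The \emph{weight} of $u$ records $\Sigma_u\varphi$ for the function $x/e+y/\ell$ and for the indicator functions of the classes of $x$ modulo $e$ and of $y$ modulo $\ell$. Equivalently, it records the charge and the multiset of residues of the boxes. Weight spaces are finite-dimensional. For two operators, we write $O\equiv O'$ if $O-O'$ is a scalar on each weight space.

The orbits of $(x,y)\mapsto(x+e,y)$ are the \emph{runners}. They are indexed by $\Z/e\Z\times\Z/\ell\Z$, and a configuration amounts to a charge and a partition on each runner.

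For integers $x\neq x'$, let $E_{xx'}$ be the sum over $y\in\Z$ of the fermionic operators moving a bead from $(x',y)$ to $(x,y)$. Similarly, let $\dot E_{yy'}$ be the sum over $x\in\Z$ of those moving a bead from $(x,y')$ to $(x,y)$. These operators generate actions of affine $\mathfrak{gl}_e$ at level $\ell$ and of affine $\mathfrak{gl}_\ell$ at level $e$. The operators $P_k=\sum_{x=1}^eE_{x+ke,x}$, $k\geq1$, and their adjoints generate a Heisenberg algebra. This algebra, $\sle$ and $\sll$ commute pairwise \cite{Fr}.

\subsection{The three crystals and the involution $\Phi$}\label{sub:crystals}

Fix $i$, and read the pairs $\{(i,y),(i+1,y)\}$ containing exactly one bead in the order of increasing $y$. Write $\sA$ if the bead is at $(i,y)$, and $\sR$ otherwise. Cancel factors $\sR\sA$ until none is left. Then $\tf_i$ changes the rightmost remaining $\sA$ to $\sR$, and $\te_i$ changes the leftmost remaining $\sR$ to $\sA$. This is the $\sle$-crystal.

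For $\ell\geq2$, the $\sll$-crystal of \cite{Ge,GJN} is given by the same rule for the pairs $\{(x,j),(x,j+1)\}$, read in the order of \emph{decreasing} $x$. The \emph{reversed} crystals are obtained by reversing both reading orders.

The third crystal is the Heisenberg crystal, with operators $\ta_\si$ indexed by partitions. Write $\si^e$ for the partition in which each part of $\si$ is repeated $e$ times. We use the following facts.

\begin{itemize}
\item[(C1)] The three crystals commute. Each connected component of the union of the $\sle$- and $\sll$-crystals contains a unique vertex $\ta_\si|\bemp,\br\rangle$ with $r_1\leq\dots\leq r_\ell\leq r_1+e$. See \cite[Theorems 6.17 and 6.19]{Ge} and \cite[\S2.1]{GJN}. For $u$ in this component, we call $d(u)=|\si|$ the \emph{depth} of $u$.
\item[(C2)] Suppose that $|\bla,\bs\rangle$ has depth $0$, and that $s_c$ exceeds the other charges by an amount which is large in terms of $|\bla|$ and $|\si|$. Then $\ta_\si$ replaces $\la^c$ by $\la^c\sqcup\si^e$. See \cite[Proposition 5.3]{Lo1} and \cite[\S3.4]{GJN}.
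\item[(C3)] The generalized Mullineux involution $\Phi$ sends $|\bemp,\bs\rangle$ to $|\bemp,(-s_\ell,\dots,-s_1)\rangle$. It changes the sign of the label of every arrow in the $\sle$- and $\sll$-crystals, and it satisfies $\Phi\ta_\si=\ta_{\si^\tr}\Phi$. See \cite[\S2.2]{GJN}.
\end{itemize}

Let $\iota$ be the transposition
$$|\bla,\bs\rangle\longmapsto|((\la^\ell)^\tr,\dots,(\la^1)^\tr),(-s_\ell,\dots,-s_1)\rangle,$$
and put $\w=\iota\circ\Phi$. On the cylinder, $\iota$ exchanges beads and holes and applies $(x,y)\mapsto(1-x,-\ell-1-y)$. It changes the signs of the labels and reverses the reading orders. Hence \emph{$\w$ fixes every $|\bemp,\bs\rangle$ and maps the $\sle$- and $\sll$-crystals to the reversed crystals, preserving labels.}

For $\ell=1$ we write $\w_e$ and $d_e$. If $\la=\rho\sqcup\si^e$ with $\rho$ an $e$-regular partition, then
$$\w_e(\la)=\big(m_e(\rho)\sqcup(\si^\tr)^e\big)^\tr\quad\text{and}\quad d_e(\la)=|\si|.$$
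Thus $\w_e$ is Losev's wall-crossing bijection \cite[Corollary 5.7]{Lo1}.

\subsection{The operators $F$ and $\Om$}

For $x<x'$ and $y<y'$, put $K_{xx'}=E_{x'x}E_{xx'}$ and $\dot K_{yy'}=\dot E_{y'y}\dot E_{yy'}$. Define
$$\Om=\sum_{x=1}^e\sum_{x'>x}K_{xx'},\qquad \dot\Om=\sum_{y=1}^\ell\sum_{y'>y}\dot K_{yy'},\qquad N=\sum_{k\geq1}P_kP_k^*.$$
These operators are real symmetric and preserve weights. The sums are finite on each weight space. The operator $\Om$ commutes with $\sll$, the operator $\dot\Om$ commutes with $\sle$, and $N$ commutes with both.

Let $L$ and $\dot L$ be the Sugawara energy operators of $\sle$ and $\sll$. By their definition,
\begin{equation}\label{sugawara}
\Om\equiv(e+\ell)L+N/e,\qquad \dot\Om\equiv(e+\ell)\dot L+N/\ell.
\end{equation}
Moreover, $L+\dot L+N/e\ell$ is the fermionic energy, up to a function of the total charge \cite{Fr}. Therefore
\begin{equation}\label{duality}
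\Om\equiv-\dot\Om.
\end{equation}
For $\ell=1$, a Fock space of fixed charge is the ring of symmetric functions. In this case $P_k$ is multiplication by the power sum $p_{ek}$, and $\dot\Om=N$.

Let $a,b:\Z\to\R$ satisfy $a(x+e)=a(x)+1$ and $b(y+\ell)=b(y)+1$. Define a diagonal operator $F=F_{a,b}$ by
$$F(u)=\tfrac12\,\Sigma_u\big(a(x)+b(y)\big)^2.$$
The basic choice is $a(x)=x/e$ and $b(y)=y/\ell$. Then $F$ is a positive multiple of the $c$-function of the category $\cO_{1/e,\bs}$ \cite[\S3.4]{GJN}, up to a scalar on each weight space.

We write $[O]_F$ for the operator obtained from $O$ by deleting the entries between different eigenspaces of $F$.

\begin{lemma}\label{rectangle}
Suppose that $K_{xx'}$ has a nonzero entry between two distinct configurations $u,u'$. Then there are $y\neq y'$ such that, for all $a$ and $b$,
$$F(u')-F(u)=\big(a(x')-a(x)\big)\big(b(y)-b(y')\big).$$
The symmetric statement holds for $\dot K_{yy'}$. In particular, $[\Om]_F$ is diagonal if $a$ and $b$ are injective.
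\end{lemma}

\begin{proof}
One obtains $u'$ from $u$ by moving a bead from $(x',y')$ to $(x,y')$, and then a bead from $(x,y)$ to $(x',y)$. We have $y\neq y'$ because $u\neq u'$. The formula follows by expanding the four squares.
\end{proof}

We call a closed matrix-valued $1$-form $\omega$ \emph{flat} if $\omega\wedge\omega=0$.

\begin{lemma}\label{flat}
On each weight space, the form
$$d(tF)+\Om\,\frac{dt}t+\sum_{x=1}^e\sum_{x'>x}K_{xx'}\,d\log\big(a(x')-a(x)\big)$$
is flat in the variables $(t,a)$, for fixed $b$. Likewise,
$$d(tF)-\dot\Om\,\frac{dt}t-\sum_{y=1}^\ell\sum_{y'>y}\dot K_{yy'}\,d\log\big(b(y')-b(y)\big)$$
is flat in the variables $(t,b)$, for fixed $a$.
\end{lemma}

\begin{proof}
The two cases are symmetric, so consider the first. The functions $\alpha_{xx'}=t(a(x')-a(x))$ are the positive roots of affine $\mathfrak{gl}_e$. Our form is $d(tF)+\omega_0$, where $\omega_0=\sum K_{xx'}\,d\log\alpha_{xx'}$ is the Casimir form.

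The form $\omega_0$ is flat, see \cite{FMTV,ATL}. Indeed, it suffices that the sum of the $K_{xx'}$ over the roots in any plane commute with each of its terms. This holds because the sum is, up to a function of the weight, the Casimir operator of the subalgebra attached to that plane.

By Lemma \ref{rectangle}, every entry of $[K_{xx'},d(tF)]$ is a multiple of $d\alpha_{xx'}$. So the mixed terms vanish as well.
\end{proof}

The terms with $x\equiv x'$ modulo $e$, or $y\equiv y'$ modulo $\ell$, contribute nothing to the two double sums in the lemma. Hence these sums commute with $N$.

\section{Transport of eigenspaces}\label{sec:transport}

\subsection{The main theorem}

Let $H(x)$ be a real symmetric matrix depending meromorphically on $x$ in a real interval. By Rellich's theorem, $H=\sum_\nu\cE_\nu\Pi_\nu$, where the $\cE_\nu$ are distinct meromorphic functions and the $\Pi_\nu$ are orthogonal projections. The $\Pi_\nu$ are analytic everywhere, including at poles and at crossings of eigenvalues. The \emph{Kato transport} from $x_0$ is the solution of
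$$T'=\Big(\sum_\nu\Pi_\nu'\Pi_\nu\Big)T,\qquad T(x_0)=1.$$
It is real orthogonal and satisfies $T(x)\Pi_\nu(x_0)=\Pi_\nu(x)T(x)$, see \cite[Chapter II, \S\S4.2, 6.1, 6.2]{Ka}. When $\Pi_\nu$ has rank one, $T$ simply follows a real unit eigenvector continuously.

The projections of the pencil $tF+\Om$ are also analytic in $1/t$ at infinity. Let $T_+$ and $T_-$ be its Kato transports from $t=+\infty$ and from $t=-\infty$ to $t=0$.

\begin{theorem}\label{main}
Let $a$ and $b$ be strictly increasing. For every charged $\ell$-partition $u$, we have
$$T_-^{-1}T_+\,u=\pm\,\iota\Phi(u).$$
Moreover, $T_+u$ is an eigenvector of $N$ with eigenvalue $e\ell\,d(u)$.
\end{theorem}

\begin{example}
Take $\ell=1$, $e=3$, $a(x)=x/3$, and consider the partitions of $3$. After rescaling $t$ and removing a scalar, the pencil in the basis $s_{(3)},-s_{(2,1)},s_{(1^3)}$ is $t\operatorname{diag}(3,0,-3)-J$, where all entries of $J$ equal $1$. Its eigenvalues cross only at $t=0$, where the two largest are exchanged. This gives
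$$(3)\mapsto(2,1),\qquad(2,1)\mapsto(1^3),\qquad(1^3)\mapsto(3),$$
which is $\w_3$.
\end{example}

The proof is given in Section \ref{sec:crystals}. We first prepare the analytic tools.

\subsection{Connection matrices}\label{sub:adiabatic}

\begin{lemma}\label{averaging}
Let $M_\tau(x)$ be matrix functions whose norms are bounded by a fixed integrable function. Suppose that $\int_IM_\tau\to\int_IM$ for every subinterval $I$ as $\tau\to\infty$. Then the fundamental solution of $\xi'=M_\tau\xi$ converges uniformly to that of $\xi'=M\xi$.
\end{lemma}

\begin{proof}
By Gronwall's inequality, the solutions are bounded and equicontinuous. Every uniform limit of them satisfies the integral form of the limiting equation.
\end{proof}

We recall the adiabatic theorem in the form we need. Consider $\psi'=\ii\tau H\psi$ with $\tau>0$. Choose real primitives $\phi_\nu$ of the $\cE_\nu$ and substitute
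\begin{equation}\label{adiabatic}
\psi(x)=T(x)\sum_\nu\exp\big(\ii\tau\phi_\nu(x)\big)\,\Pi_\nu(x_0)\,\xi(x).
\end{equation}
Then $\xi'=M_\tau\xi$. The diagonal blocks of $M_\tau$ vanish. Its other blocks are fixed integrable functions multiplied by $\exp(\ii\tau(\phi_{\nu'}-\phi_\nu))$. So $\xi$ has one-sided limits at the poles. By the Riemann--Lebesgue lemma and Lemma \ref{averaging}, \emph{$\xi$ is constant up to an error $o(1)$ as $\tau\to\infty$.}

At a simple pole $x_1$ with residue $H_1$, formula \eqref{adiabatic} gives $\psi=|x-x_1|^{\ii\tau H_1}c+o(1)$ as $x\to x_1$. We call $c$ the \emph{value of $\psi$ at the pole}. We continue $\psi$ through the pole by requiring the same value on both sides. This amounts to keeping $\xi$ and the regular parts of the $\phi_\nu$ continuous, so the conclusion above holds across poles.

Now let $F$ be any real diagonal matrix and $\Om$ any real symmetric matrix. By \eqref{adiabatic} and first order perturbation theory, the equation
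\begin{equation}\label{ode}
\psi'=\ii\tau\,(F+\Om/t)\,\psi,\qquad t>0,
\end{equation}
has for every $v$ a unique solution with $\psi=\exp(\ii\tau tF)\,t^{\ii\tau[\Om]_F}v+o(1)$ as $t\to\infty$. We denote its value at $0$ by $C(F,\Om)v$. The \emph{connection matrix} $C(F,\Om)$ is unitary and depends on $\tau$. The half-line $t<0$ is described by $C(-F,\Om)$.

Adding scalars to $F$ or to $\Om$ does not change $C(F,\Om)$. We also have
\begin{equation}\label{scaling}
C(cF,\Om)=c^{\ii\tau\Om}\,C(F,\Om)\,c^{-\ii\tau[\Om]_F}\quad(c>0),\qquad C(-F,-\Om)=\overline{C(F,\Om)}.
\end{equation}
By the adiabatic theorem, there are real constants $c_\nu^\pm$ such that
\begin{equation}\label{limit}
C(\pm F,\Om)=T_\pm\sum_\nu\exp(\ii\tau c^\pm_\nu)\,\Pi_\nu(\pm\infty)+o(1)\qquad(\tau\to\infty).
\end{equation}
By simultaneous Diophantine approximation, any finite set of these phases tends to $1$ along some sequence $\tau\to\infty$.

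\subsection{Deformation and degeneration}

In the next two lemmas, $\tau$ is fixed.

\begin{lemma}\label{deform}
Let $F_s$, $0\leq s\leq1$, be a smooth path of real diagonal matrices. Let $\eta=\sum_kK_k\,d\log g_k(s)$, where the $K_k$ are real symmetric and the $g_k$ are nonvanishing affine functions. Assume that:
\begin{enumerate}
\item the form $d(tF_s)+\Om\,dt/t+\eta$ is flat;
\item if $K_k$ has a nonzero off-diagonal entry at $(u,u')$, then $F_s(u)-F_s(u')$ is a nonzero constant multiple of $g_k(s)$;
\item $[\Om]_{F_0}$ and $[\Om]_{F_1}$ are diagonal.
\end{enumerate}
Let $Y$ be the unitary transport of $d\psi=\ii\tau\eta\psi$ from $s=0$ to $s=1$. Then
$$C(\pm F_1,\Om)=Y\,C(\pm F_0,\Om)\,D_\pm$$
for some diagonal unitary matrices $D_\pm$.
\end{lemma}

\begin{proof}
By flatness, the transport around the boundary of $[t_0,R]\times[0,1]$ is trivial. Flatness also gives $[\Om,\eta]=0$. As $t_0\to0$, the transport along the side $t=t_0$ tends to $Y$, which commutes with $t_0^{\ii\tau\Om}$.

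On the side $t=R$, remove the factor $\exp(\ii\tau RF_s)$. By (2), each off-diagonal entry of the remaining equation is a combination of terms $\exp(\ii cRg_k)\,d\log g_k$ with $c\neq0$. By Lemma \ref{averaging}, the transport tends to a diagonal matrix as $R\to\infty$. By (3), the normalizations at infinity for $s=0$ and $s=1$ involve the same diagonal matrix $[\Om]_{F_0}=[\Om]_{F_1}$. This proves the formula with the sign $+$. The same argument for $t<0$ gives the other one, with the same $Y$.
\end{proof}

\begin{lemma}\label{degenerate}
Let $F_0$ and $Z$ be real diagonal. Put $\Om_1=[\Om]_{F_0}$ and $\Om_2=[\Om_1]_Z$. As $\eps\to0^+$,
$$C(F_0+\eps Z,\Om)=C(F_0,\Om)\,\eps^{\ii\tau\Om_1}\,C(Z,\Om_1)\,\eps^{-\ii\tau\Om_2}+o(1),$$
uniformly for $Z$ in a bounded set.
\end{lemma}

\begin{proof}
Put $F=F_0+\eps Z$. For small $\eps$ we have $[\Om]_F=\Om_2$, and there is a matrix $V$, bounded independently of $\eps$, with $[F,V]=\Om_1-\Om$. The substitution $\psi=(1+V/t)\psi_1$ turns \eqref{ode} into
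$$\psi_1'=\ii\tau\big(F+\Om_1/t+O(t^{-2})\big)\psi_1.$$
On $[R,\infty)$ we may therefore replace $\Om$ by $\Om_1$, with an error $O(1/R)$. The solutions of the new equation are $\exp(\ii\tau tF_0)\,\psi_2(\eps t)$, where $\psi_2$ solves \eqref{ode} for the pair $(Z,\Om_1)$. Thus the solution attached to a unit vector $v$ satisfies
$$\psi(R)=\exp(\ii\tau RF_0)\,(\eps R)^{\ii\tau\Om_1}\,C(Z,\Om_1)\,\eps^{-\ii\tau\Om_2}v+O(1/R+\eps R).$$
On $(0,R]$ we may replace $F$ by $F_0$, with an error $O(\eps R)$. Comparing with the definition of $C(F_0,\Om)$ and taking $R=\eps^{-1/2}$ gives the result.
\end{proof}

\section{The three crystals from connection matrices}\label{sec:crystals}

We return to the operators $F=F_{a,b}$ and $\Om$ on $\cF$, with $a$ and $b$ strictly increasing. Fix \emph{any} sequence $\tau\to\infty$ along which $C(F,\Om)$ and $C(-F,\Om)$ converge on every weight space. Denote the limits by $\sC_+$ and $\sC_-$. We call a configuration $u$ \emph{good} if
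$$\C\,\sC_+u=\C\,\sC_-\w(u)\subset\ker\big(N-e\ell\,d(u)\big).$$
We will show that every configuration is good. Unitary groups are compact, so we may pass to subsequences whenever convenient.

\subsection{The case of $\sltwo$}

The space $(\C^2)^{\otimes m}$ has a basis of words in $\sA$ and $\sR$. The generators $e,f$ of $\sltwo$ act on each factor by $e\sR=\sA$ and $f\sA=\sR$. In this subsection, $e$ denotes this generator. The rule of Section \ref{sub:crystals} defines operators $\te,\tf$ on words.

Call a weight-preserving unitary operator $g$ \emph{adapted} if
$$\C\,e\,gu=\C\,g\,\te u\quad\text{and}\quad\C\,f\,gu=\C\,g\,\tf u$$
for every word $u$. In that case $g$ maps each crystal string to a basis of an irreducible submodule. So the norms of $e\,gu$ and $f\,gu$ depend only on $u$, and the set of adapted operators is closed. This set is stable under right multiplication by diagonal unitaries, and under left multiplication by unitaries commuting with $\sltwo$.

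Let $n_k$ be the projection onto the words whose $k$-th letter is $\sR$.

\begin{lemma}\label{sl2}
Let $z_1<\dots<z_m$, $Z=\sum z_kn_k$ and $K=fe$. Every limit point of $C(Z,K)$ as $\tau\to\infty$ is adapted.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m\leq1$ being trivial. Let $(k\,l)$ be the operator exchanging two tensor factors, so that $K\equiv\sum_{k<l}(k\,l)$. The form
$$d(tZ)+K\,\frac{dt}t+\sum_{k<l}(k\,l)\,d\log(z_l-z_k)$$
is flat \cite{FMTV}. Indeed, up to scalars it is the sum of $d(tZ)$ and the Knizhnik--Zamolodchikov form in the variables $tz_k$, and the mixed terms vanish as in Lemma \ref{flat}. By Lemma \ref{deform}, with $Y$ commuting with $\sltwo$, we may replace $Z$ by $n_m+\eps Z'$. Here $Z'=\sum_{k<m}z_kn_k$, and $\eps>0$ is as small as we wish in terms of $\tau$.

Let $K'$ be the operator $fe$ of the first $m-1$ factors. Then $[K]_{n_m}=K'+n_m$, and $K'$ is a Casimir operator up to a function of the weight of these factors. By Lemma \ref{degenerate} and induction, it suffices to show that $c\,(g'\otimes1)$ is adapted, where $g'$ is adapted and $c$ is a limit point of $C(n_m,K)$.

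Let $V$ be the irreducible module spanned by the image under $g'$ of one string. Write its basis as $v_0,\dots,v_h$, where $v_r$ corresponds to the reduced word $\sA^{h-r}\sR^r$. The pencil $tn_m+K$ preserves $V\otimes\C^2=V_{h+1}\oplus V_{h-1}$, where the subscripts are highest weights. The vectors $v_0\otimes\sA$ and $v_h\otimes\sR$ span weight spaces of $V\otimes\C^2$, and they lie in $V_{h+1}$. The other weight spaces have bases
$$v_r\otimes\sA,\qquad v_{r-1}\otimes\sR\qquad(1\leq r\leq h).$$
On such a space the off-diagonal entry of $K$ is nonzero, so the two eigenvalues never meet. The smaller one belongs to $v_r\otimes\sA$ at $t=+\infty$, and to $V_{h-1}$ at $t=0$. By \eqref{limit}, $c$ sends $v_r\otimes\sA$ into $V_{h-1}$ and $v_{r-1}\otimes\sR$ into $V_{h+1}$. This is exactly the cancellation rule for $\sR\sA$, so $c\,(g'\otimes1)$ is adapted.
\end{proof}

\subsection{The $\sle$- and $\sll$-crystals}

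\begin{proposition}\label{neighbours}
If $u$ is good, then so are its neighbours in the $\sle$- and $\sll$-crystals.
\end{proposition}

\begin{proof}
Fix $i$, and consider the copy of $\sltwo$ generated by $E_{i,i+1}$ and $E_{i+1,i}$. We work on the finite sum of weight spaces along the $i$-string through the weight of $u$. This is a direct sum of \emph{blocks} $(\C^2)^{\otimes m}$. The factors of a block correspond to the singly occupied pairs $\{(i,y_k),(i+1,y_k)\}$, with $y_1<\dots<y_m$. Configurations correspond to words, up to sign.

Choose $a_0$ with $a_0(i)=a_0(i+1)$, and with $a_0(x)<a_0(x+1)$ for $x\not\equiv i$ modulo $e$. Let $a_\eps$ be obtained by adding $\eps$ to $a_0(x)$ for all $x\equiv i+1$. For small $\eps>0$, the segment from $a$ to $a_\eps$ consists of strictly increasing functions. By Lemmas \ref{rectangle}, \ref{flat} and \ref{deform}, and by \eqref{duality},
$$C(\pm F,\Om)=Y\,C(\pm F_{a_\eps,b},-\dot\Om)\,D_\pm,$$
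where $Y$ commutes with $N$ and does not depend on the sign.

We have $F_{a_\eps,b}\equiv F_0+\eps Z$ with $F_0=F_{a_0,b}$. On each weight space of each block, $Z$ equals $\sum_kb(y_k)n_k$ plus a scalar. Both $F_0$ and $\dot\Om$ commute with $\sltwo$. Hence so do $C(\pm F_0,-\dot\Om)$ and $\Om_1=[-\dot\Om]_{F_0}$.

By \eqref{duality} and Lemma \ref{rectangle}, $\Om_1$ has the same off-diagonal entries as $K=K_{i,i+1}$. The difference between $\Om_1$ and the suitably normalized Casimir operator of $\sltwo$ is thus diagonal. It commutes with $\sltwo$, so it is constant on each block. Therefore $C(\pm Z,\Om_1)=C(\pm Z,K)$.

Now apply Lemma \ref{degenerate}, with $\eps$ small in terms of $\tau$, and then Lemma \ref{sl2}. We obtain
$$\sC_\pm=Y_\infty\,g_\pm,$$
where $Y_\infty$ is a unitary commuting with $N$. The operator $g_+$ is adapted to the $i$-arrows of the $\sle$-crystal, and $g_-$ is adapted to those of the reversed crystal. Since $u$ is good, $g_+u$ and $g_-\w(u)$ span the same line in $\ker(N-e\ell\,d(u))$. Apply $E_{i,i+1}$ or $E_{i+1,i}$ to this line. These operators commute with $N$, the map $\w$ intertwines the two crystals, and depth is constant along arrows. Hence $\te_iu$ and $\tf_iu$ are good whenever they are nonzero.

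For the $\sll$-crystal, exchange the roles of $a$ and $b$, and use the second form in Lemma \ref{flat}. Now $Z$ is given by $\sum_ka(x_k)n_k$, and the model matrices are
$$C(\pm Z,-\dot K_{j,j+1})=\overline{C(\mp Z,\dot K_{j,j+1})}.$$
So $g_+$ is adapted to the reading by decreasing $x$, and $g_-$ to the reading by increasing $x$. The rest of the argument is unchanged.
\end{proof}

\subsection{The Heisenberg crystal}

\begin{proposition}\label{heisenberg}
Each connected component of the union of the $\sle$- and $\sll$-crystals contains a good vertex.
\end{proposition}

\begin{proof}
Consider the component of $\ta_\si|\bemp,\br\rangle$. We choose a vertex whose runners are far apart, and then degenerate to a system of free bosons.

\emph{Step 1: the vertex.} Choose integers $(\alpha_i)_{i\in\Z/e\Z}$ with sum zero and large mutual differences. Then choose integers $(\beta_j)_{j\in\Z/\ell\Z}$ with sum zero and much larger mutual differences. Shifting each runner $(i,j)$ by $\alpha_i+\beta_j$ is a translation in the product of the two affine Weyl groups. Let $v$ be the image of $|\bemp,\br\rangle$. Like $|\bemp,\br\rangle$, it spans its weight space. The weights of a crystal component are stable under the Weyl groups, so $v$ lies in the component of $|\bemp,\br\rangle$. The map $\w$ preserves weights on that component, so $\w(v)=v$.

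By (C1), $u=\ta_\si v$ lies in the given component. Let $i_-,i_+$ be the indices of the smallest and the largest $\alpha_i$, and define $j_-,j_+$ in the same way. We claim that $u$ is obtained from $v$ by placing the partition $\si$ on the runner $(i_-,j_+)$.

Indeed, $j_+$ corresponds to the component of largest charge. Near the last beads of the runner $(i_-,j_+)$, the other runners of that component are full. Placing $\si$ on this runner therefore adds $e$ beads between the $k$-th and the $(k+1)$-st hole for each part $k$ of $\si$. In other words, it adds the parts $\si^e$, and the claim follows from (C2).

We have $\Phi(u)=\ta_{\si^\tr}\Phi(v)=\ta_{\si^\tr}\iota(v)$. The map $\iota$ reverses the order of the charges and transposes the partition on each runner. Applying the claim to $\iota(v)$, we see that $\w(u)$ is obtained from $v$ by placing $\si$ on the runner $(i_+,j_-)$.

\emph{Step 2: deformation.} Let $W$ be the weight space of $u$. It is the translate of a weight space which does not depend on $\alpha$ and $\beta$. If $x<x'$ and $\alpha_x>\alpha_{x'}$, then no configuration in $W$ has a bead at $(x',y)$ and a hole at $(x,y)$. Thus $K_{xx'}=0$ on $W$. Similarly, $\dot K_{yy'}=0$ on $W$ if $y<y'$ and $\beta_y>\beta_{y'}$.

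Move $a$ along a segment to $a+\alpha/\eps$, and then move $b$ to $b+\beta/\eps$. We take $\eps>0$ such that both of these functions are injective. The only hyperplanes crossed are those for which we have just shown that the corresponding operator vanishes on $W$. So Lemma \ref{deform} applies to both segments, and
\begin{equation}\label{far}
C(\pm F,\Om)=Y\,C\big(\pm\eps^{-2}(F_0+\eps F_1+\eps^2F),\Om\big)\,D_\pm\quad\text{on }W.
\end{equation}
Here $Y$ commutes with $N$ and does not depend on the sign, and
$$F_0(u')=\tfrac12\Sigma_{u'}(\alpha_x+\beta_y)^2,\qquad F_1(u')=\Sigma_{u'}(\alpha_x+\beta_y)\big(a(x)+b(y)\big).$$

\emph{Step 3: bosons.} Decompose $W$ into \emph{sectors} according to the charges of all the runners. Each sector is a homogeneous part of a polynomial ring in variables $p_k^{ij}$, the power sums on the runner $(i,j)$. Configurations correspond to products of Schur functions, up to sign, and $P_k=\sum_{i,j}p_k^{ij}$. The operator $F_0$ is scalar on each sector. We claim that $\Om_1=[\Om]_{F_0}$ preserves sectors, and that, up to a scalar on each of them,
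\begin{equation}\label{bosons}
F_1=\sum_{k,i,j}(\alpha_i+\beta_j)\,p_k^{ij}(p_k^{ij})^*,\qquad
\Om_1=\sum_{k,i,j,j'}p_k^{ij}(p_k^{ij'})^*-\sum_{k,i,i',j}p_k^{ij}(p_k^{i'j})^*.
\end{equation}

The first formula holds because $\sum_kp_k^{ij}(p_k^{ij})^*$ measures the size of the partition on the runner $(i,j)$. For the second, split $E_{xx'}=\sum_jE^{(j)}_{xx'}$ according to the class $j$ of $y$, and expand $\Om$. There are three kinds of terms.
\begin{itemize}
\item The terms with $j\neq j'$ and $x\not\equiv x'$ change $F_0$ by $\pm(\alpha_x-\alpha_{x'})(\beta_j-\beta_{j'})\neq0$. They are deleted.
\item The terms with $j\neq j'$ and $x\equiv x'$ give the first sum in $\Om_1$. The part $j=j'$ of that sum is scalar on the sector.
\item The terms with $j=j'$ form a level one operator $\Om$ for each $j$. By \eqref{sugawara} in level one, this operator is $-\sum_{k,i,i'}p_k^{ij}(p_k^{i'j})^*$, plus $e+1$ times the energy of the component $j$, plus a function of the charges. The total energy is constant on $W$.
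\end{itemize}
This proves the claim.

By \eqref{bosons}, $[\Om_1]_{F_1}$ is diagonal. Apply \eqref{scaling} to \eqref{far}, and then Lemma \ref{degenerate} twice. As $\eps\to0$, we get
\begin{equation}\label{twice}
C(\pm F,\Om)=Y\,\eps^{-2\ii\tau\Om}\,C(\pm F_0,\Om)\,\eps^{\ii\tau\Om_1}\,C(\pm F_1,\Om_1)\,D'_\pm+o(1),
\end{equation}
with $D'_\pm$ diagonal and unitary.

\emph{Step 4: solving the bosonic system.} The operators \eqref{bosons} are derivations of the polynomial ring. So $C(\pm F_1,\Om_1)$ is given by a ring automorphism. For fixed $k$, it acts on the span $\C^e\otimes\C^\ell$ of the $p_k^{ij}$ as
$$C(\pm\operatorname{diag}\alpha,-J)\otimes C(\pm\operatorname{diag}\beta,J),$$
computed with $k\tau$ in place of $\tau$. Here $J$ denotes a matrix all of whose entries are $1$.

By the Perron--Frobenius theorem, the smallest eigenvalue of $t\operatorname{diag}\alpha-J$ is simple for all real $t$, and it has a positive unit eigenvector. This vector is proportional to $(1,\dots,1)$ at $t=0$. It tends to the coordinate vector $i_-$ as $t\to+\infty$, and to $i_+$ as $t\to-\infty$. The same holds for the largest eigenvalue of $t\operatorname{diag}\beta+J$, with limits $j_+$ and $j_-$ respectively. By \eqref{limit}, there are real numbers $c_\pm$, independent of $k$, such that
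$$C(\pm F_1,\Om_1):\quad p_k^{\,i_\mp j_\pm}\longmapsto\exp(\ii k\tau c_\pm)\,\frac{P_k}{\sqrt{e\ell}}+o(1)\qquad(\tau\to\infty).$$
Let $h$ be the vector obtained by substituting $P_k/\sqrt{e\ell}$ for $p_k$ in the Schur function $s_\si$ and applying the result to $v$. Since $s_\si$ is homogeneous, both $C(F_1,\Om_1)u$ and $C(-F_1,\Om_1)\w(u)$ are multiples of $h$, up to $o(1)$.

The vector $h$ lies in $\cH=W\cap\C[P_1,P_2,\dots]v$, on which $N$ acts by $e\ell|\si|$. This space is contained in one sector, so $F_0$ is scalar on it. By \eqref{sugawara}, $\Om$ is scalar on it too, because $L$ commutes with the $P_k$ and $v$ spans its weight space. Hence $\Om_1=\Om$ on $\cH$, and the three factors following $Y$ in \eqref{twice} act on $\cH$ by scalars.

Take $\eps$ small in terms of $\tau$ and pass to the limit. Then $\sC_+u$ and $\sC_-\w(u)$ both span the line $\C\,Y_\infty h$, where $Y_\infty$ is a limit point of $Y$. As $Y_\infty$ commutes with $N$, the vertex $u$ is good.
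\end{proof}

\subsection{Proof of Theorem \ref{main}}

Propositions \ref{neighbours} and \ref{heisenberg} give the following statement.

\begin{theorem}\label{good}
For every limit point $(\sC_+,\sC_-)$ of $(C(F,\Om),C(-F,\Om))$ as $\tau\to\infty$, every configuration is good.
\end{theorem}

By \eqref{limit} and the remark following it, $(T_+,T_-)$ is such a limit point. These operators are real orthogonal, so $T_+u=\pm T_-\w(u)$, and this vector lies in $\ker(N-e\ell\,d(u))$. Theorem \ref{main} follows. \qed

\section{Quantum cohomology of the Hilbert scheme}\label{sec:hilb}

\subsection{Quantum multiplication on the unit circle}

Let $\Lambda_n$ be the space of symmetric functions of degree $n$, with the Hall inner product. The equivariant cohomology of $\Hilb^n(\C^2)$ is identified with $\Lambda_n$ through the Nakajima basis. By \cite[Theorem 1]{OP1}, quantum multiplication by the divisor is
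\begin{align*}
M_D={}&\frac{t_1+t_2}2\bigg(\sum_{k\geq1}k\,\frac{(-q)^k+1}{(-q)^k-1}\,p_kp_k^*-n\,\frac{(-q)+1}{(-q)-1}\bigg)\\
&+\frac12\sum_{k,l\geq1}\big(t_1t_2\,p_kp_lp_{k+l}^*-p_{k+l}p_k^*p_l^*\big).
\end{align*}
Put $-q=\exp(2\pi\ii\theta)$, $t_1=A+\ii B$ and $t_2=-A+\ii B$, where $A\geq0$ and $B>0$. Let $r=|t_1|$, and let $\len$ be the operator multiplying $p_\mu$ by the number of parts of $\mu$. Then
$$(-r)^{-\len}\,M_D\,(-r)^{\len}=rQ+B\,G(\theta),$$
where
$$Q=\frac12\sum_{k,l\geq1}\big(p_kp_lp_{k+l}^*+p_{k+l}p_k^*p_l^*\big),\qquad G(\theta)=\sum_{k\geq1}k\cot(\pi k\theta)\,p_kp_k^*-n\cot(\pi\theta).$$
The cut-and-join operator $Q$ multiplies $s_\la$ by the sum of the contents of $\la$.

The operator $G$ is regular at the integers. Its poles in $(0,1)$ are the fractions $\theta_1<\dots<\theta_m$ whose reduced denominators $e_1,\dots,e_m$ are at most $n$. Its residue at $\theta_j$ is $N_{e_j}/\pi$, where $N_e=\sum_kp_{ek}p_{ek}^*$.

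For a partition $\la$ of $n$, define
$$\la(0)=\la,\qquad\la(j)=\w_{e_j}\big(\la(j-1)\big),\qquad D_j(\la)=e_j\,d_{e_j}\big(\la(j-1)\big).$$
These are the partitions and the integers of \cite[Definition 3.1]{DY}.

\begin{theorem}\label{hilb}
Let $0<\gamma\leq1$, and let $T(\theta)$ be the Kato transport of $Q+\gamma G(\theta)$ from $\theta=0$. For every partition $\la$ of $n$ and every $j$,
$$N_{e_j}\,T(\theta_j)s_\la=D_j(\la)\,T(\theta_j)s_\la,\qquad\text{and}\qquad T(1)s_\la=\pm s_{\la(m)}.$$
\end{theorem}

\begin{proof}
The quantum differential equation $q\,d\psi/dq=M_D\psi$ becomes
\begin{equation}\label{qde}
\psi'=2\pi\ii\big(rQ+B\,G(\theta)\big)\psi.
\end{equation}
Let $U_{A,B}(\theta)$ be its fundamental solution with $U_{A,B}(0)=1$, continued through the poles as in Section \ref{sub:adiabatic}. Let $c_j$ be its value at $\theta_j$, and put
$$U=U_{A,B}(1),\qquad\sN_j=c_j^{-1}N_{e_j}c_j.$$
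We first show that the bounded family $(U,\sN_1,\dots,\sN_m)$ hardly changes when an integer is added to $A$. Then we compute it for large $A$.

\emph{Step 1: periodicity.} Continue $U_{A,B}$ analytically, passing above the poles. Just after $\theta_j$, the result is
$$U_{A,B}(\theta)\exp(2\pi B\sN_j)\cdots\exp(2\pi B\sN_1).$$
So the monodromy around $\theta_j$ is the conjugate of $\exp(-4\pi B\sN_j)$ by a product involving only $\sN_1,\dots,\sN_{j-1}$. By induction on $j$, the $\sN_j$ and $U$ are recovered from the monodromy representation based at $q=-1$. One only takes products, inverses and real powers or logarithms of matrices with positive spectrum. This procedure depends only on $B$ and commutes with conjugation.

We use the theorem of Okounkov and Pandharipande \cite[Theorem 3]{OP2}: after conjugation by a diagonal gamma factor, the monodromy based at $q=-1$ is a Laurent polynomial in $\exp(2\pi\ii t_1)$ and $\exp(2\pi\ii t_2)$. Put
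$$\Gamma_\mu=\prod_i\Gamma(\mu_it_1)\Gamma(\mu_it_2).$$
The consequence we need is the following. In the coordinates $\Gamma_\mu\psi_\mu$, where $\psi=\sum\psi_\mu p_\mu$ solves $q\,d\psi/dq=M_D\psi$, the monodromy is invariant under $(t_1,t_2)\mapsto(t_1+1,t_2-1)$. For $n=2$, this is Gauss's connection formula.

Since $t_2=-\overline{t_1}$, the reflection formula and Stirling's formula in the right half-plane give
$$\Gamma(kt_1)\Gamma(kt_2)=\frac{-\pi\,k^{2\ii Bk-1}}{\sin(\pi k\overline{t_1})}\;\zeta(t_1)^k\;\frac1r\,\big(1+O(1/r)\big)\qquad(1\leq k\leq n),$$
where $\zeta(t_1)$ does not depend on $k$. When an integer $l$ is added to $A$, the first factor is multiplied by $(-1)^{kl}$. Factors which are $k$-th powers act on $\Lambda_n$ as scalars. The factors $1/r$ were removed in passing to \eqref{qde}. Therefore, for every integer $l\geq0$,
\begin{equation}\label{periodic}
\text{the families $(U,\sN_j)$ for $(A,B)$ and $(A+l,B)$ are conjugate by a matrix $1+O(1/r)$},
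\end{equation}
where $r=|A+\ii B|$ and the estimate is uniform in $l$.

\emph{Step 2: the limit $A\to\infty$, with $B$ fixed.} By Lemma \ref{rectangle}, the off-diagonal entries of $p_kp_k^*$ join different eigenspaces of $Q$. Choose $V(\theta)=O(\|G(\theta)\|)$ such that $[Q,V]$ is $-B$ times the off-diagonal part of $G$. The substitution $\psi=(1+V/r)\psi_1$ makes \eqref{qde} diagonal, up to a term $O\big((\|G'\|+\|G\|^2)/r\big)$. So on each interval at distance at least $R/r$ from the poles, the transport is a diagonal unitary matrix up to $O(1/R)$.

Near $\theta_j$, write $e=e_j$ and $\theta-\theta_j=-Bt/(\pi re^2)$. Equation \eqref{qde} becomes
$$\frac{d\psi}{dt}=-2\ii B\Big(\frac Q{e^2}-\frac{N_e}t+O(1/r)\Big)\psi.$$
On $\Lambda_n$, the operator $Q/e^2$ is $F$ for $\ell=1$ and $a(x)=x/e$, up to a scalar. Also $-N_e\equiv\Om$. So, apart from the error term, this is the complex conjugate of \eqref{ode} with $\tau=2B$. The side $\theta<\theta_j$ corresponds to $t>0$.

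Let $C_j^\pm$ be the complex conjugates of the matrices $C(\pm F,\Om)$ for $e=e_j$ and $\tau=2B$. Put $S_j=(C_j^-)^{-1}C_j^+$. Let $r\to\infty$ and then $R\to\infty$. We obtain
\begin{equation}\label{product}
\begin{gathered}
U=\Delta_mS_m\Delta_{m-1}\cdots\Delta_1S_1\Delta_0+o(1),\\
\sN_j=Y_j^{-1}N_{e_j}Y_j+o(1),\qquad Y_j=C_j^+\Delta_{j-1}S_{j-1}\cdots\Delta_1S_1\Delta_0,
\end{gathered}
\end{equation}
where the $\Delta_j$ are diagonal unitary matrices depending on $A$ and $B$.

\emph{Step 3: the limit $r\to\infty$, with $B=\gamma r$.} For each $r$, choose $l$ so large that the errors in \eqref{product} for $(A+l,B)$ are less than $1/r$. By Theorem \ref{good}, every limit point of $S_j$ as $B\to\infty$ maps $\C s_\la$ to $\C s_{\w_{e_j}(\la)}$. Likewise, every limit point of $C_j^+$ maps $s_\la$ into $\ker(N_{e_j}-e_jd_{e_j}(\la))$. Combining this with \eqref{periodic} and \eqref{product}, every limit point of the family $(U,\sN_j)$ satisfies
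$$Us_\la\in\C s_{\la(m)},\qquad\sN_js_\la=D_j(\la)s_\la.$$

On the other hand, \eqref{qde} is now the equation $\psi'=\ii\tau(Q+\gamma G)\psi$ with $\tau=2\pi r$. By \eqref{adiabatic}, along a sequence of $r$ for which the finitely many phases tend to $1$, we have $U\to T(1)$ and $c_j\to T(\theta_j)$. Since $T(1)$ is real orthogonal, the theorem follows.
\end{proof}

\subsection{The spectrum}

\begin{corollary}\label{spectrum}
For all but finitely many $\gamma\in(0,1]$, the eigenvalues of $Q+\gamma G(\theta)$ are distinct meromorphic functions $\cE_\la(\theta)$ on $\R$, indexed by the partitions of $n$. The eigenline of $\cE_\la$ tends to $\R s_\la$ as $\theta\to0$, and
$$\operatorname*{Res}_{\theta=\theta_j}\cE_\la=\frac\gamma\pi\,D_j(\la),\qquad\cE_\la(\theta+1)=\cE_{\la(m)}(\theta).$$
\end{corollary}

\begin{proof}
The eigenvalues of $G$ on the vectors $p_\mu$ are distinct functions of $\theta$. So the discriminant of $Q+\gamma G$, which is polynomial in $\gamma$, vanishes identically in $\theta$ for only finitely many $\gamma$. For the other values, the eigenlines are those of the whole quantum cohomology ring.

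The quantum product is regular at $q=-1$, where it becomes the equivariant orbifold product of the symmetric power of $\C^2$ \cite{BG}. After our rescaling, this is the product of the class algebra of the symmetric group, whose joint eigenlines are the lines $\R s_\la$. Hence $T(\theta)s_\la$ is an eigenvector for all $\theta$. Theorem \ref{hilb} gives the two formulas.
\end{proof}

\begin{example}
For $n=2$, the matrix of $Q+\gamma G$ in the basis $p_1^2,p_2$ is
$$\begin{pmatrix}0&1\\1&-2\gamma\tan\pi\theta\end{pmatrix}.$$
The eigenvalue of $s_{(1^2)}$ tends to $-\infty$ at $\theta=1/2$. It comes back from $+\infty$ and ends at the eigenvalue of $s_{(2)}$.

For $n=4$, the poles are $\frac14,\frac13,\frac12,\frac23,\frac34$. The partition $(1^4)$ passes successively to $(4)$, $(2^2)$, $(4)$, $(2^2)$, $(2^2)$. Hence $\cE_{(1^4)}$ has poles in $(0,1)$ only at $\frac14$ and $\frac12$, both with residue $4\gamma/\pi$, and $\cE_{(1^4)}(\theta+1)=\cE_{(2^2)}(\theta)$.
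\end{example}

\section{Further questions}\label{sec:further}

At finite equivariant parameters, Theorem \ref{hilb} determines the pole at every wall and the permutation around the whole circle. The individual bijections $\w_e$ are obtained in the scaling limit of Step 2, where Theorem \ref{main} applies. One can also label the eigenlines between two walls by letting $\gamma$ tend to $0$. We expect that $T(\theta)s_\la$ then has the label $\la(j)$ for $\theta_j<\theta<\theta_{j+1}$, but we have not proved this.

The passage to finite parameters uses the periodicity theorem of \cite{OP2}, which is why it is carried out only in level one. An analogous theorem for cyclic quiver varieties should turn Theorem \ref{main} into a statement about their quantum cohomology in every level.

\end{document}
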